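# A short proof of the limit theorem for conclique-based goodness of fit tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser, Lahiri and Nordman (2012) test the fit of a Markov random field model through empirical processes of spatial residuals. Their main theorem gives the limit of these processes when parameters are estimated. This paper gives a short proof of that theorem, and of the two theorems leading to it, from one fact: a residual is independent of the data at all other sites. The effect of estimation is found from a fourth moment, a variance and monotonicity. Examples show that the published limit theorems need a change of sign and amendments to their dependence assumptions. They are proved with these corrections, under conditions that are otherwise weaker than the original ones.

## 1. Introduction

A Markov random field (MRF) model specifies the distribution of each observation given its neighbors. Let $Y=\{Y(s):s\in\mathbb Z^d\}$ be a real-valued field and $\mathcal M\subset\mathbb Z^d\setminus\{0\}$ a finite template. Suppose that the conditional distribution function of $Y(s)$ given all other variables is
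$$F_{\theta_0}\big(\cdot\mid Y(s+h):h\in\mathcal M\big),\tag{1.1}$$
a member of a family indexed by $\theta\in\Theta\subset\mathbb R^p$. Kaiser, Lahiri and Nordman [12], hereafter KLN, assess such a model by applying a probability integral transform at each site. They collect the resulting residuals over *concliques*, sets in which no site is a neighbor of another. These extend the coding sets of Besag [1].

KLN state three theorems. Residuals within a conclique are independent and uniform (their Theorem 2.1). The conclique-wise empirical processes have a joint Gaussian limit when $\theta_0$ is known (Theorem 4.2). Their main result gives the limit when $\theta_0$ is estimated (Theorem 4.4). For the last, KLN report that uniform asymptotic linearity is not directly applicable. They instead embed the process in a larger function space and use a version of the continuous mapping theorem, under a mixing condition whose order grows with $p$. That proof, the only one known to me, is in a supplement to [12]. I have not seen the supplement and rely on the description in [12, Section 4.4].

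We prove all three theorems, the third by establishing uniform asymptotic linearity directly. A parameter change of order $N^{-1/2}$, with $N$ the sample size, moves a residual across a given level with probability $O(N^{-1/2})$, *whatever the values at the other sites*. This makes the error probability of the linearization $O(N^{-1})$ at each level, and by monotonicity only $O(N^{1/2})$ levels matter. A union bound then finishes the argument. It needs no enlarged space, no chaining and no higher moment inequality for mixing fields. The outside tools are Donsker's theorem for independent uniform variables, the mean ergodic theorem and the basic covariance inequality for strong mixing.

Theorems 4.2 and 4.4 of KLN are false exactly as printed, and we prove them with three corrections.

1. The estimation term in Theorem 4.4 must carry a minus sign.
2. Without ergodicity, the limit in Theorem 4.2 can be a mixture of Gaussian laws. We identify the limit in general.
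3. In Theorem 4.4, the mixing condition must cover sets of sites comparable in size to a neighborhood, and the estimator must be asymptotically normal. The printed conditions ensure neither. Changing one mixing coefficient ensures both (Corollary 3.3).

Several ideas are borrowed. The characteristic function argument is Stein's method in the form given by Bolthausen [3], which was applied to conditionally centered fields in [7, 10, 11]. Our variant carries along a second sum that need not be conditionally centered. Gaussian mixture limits for conditionally centered sums also appear in Deb [8]. Grids and monotonicity are classical tools for residual empirical processes; see Koul [13] and Boldin [2]. Coeurjolly and Lavancier [6] obtain a related expansion for residuals of Gibbs point processes, with finitely many test functions that are smooth in the parameter.

Section 2 defines the residuals and Section 3 states the limit theorems. Section 4 shows by example that each correction is needed. Section 5 gives concluding remarks, and Section 6 contains the proofs.

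## 2. Generalized spatial residuals

Let $\{A(s)\}$ be independent and identically distributed (i.i.d.) Uniform$(0,1)$ variables, independent of $Y$. With $F_\theta^-$ denoting the left limit of $F_\theta$, and both conditioned on the neighbors of $s$, set
$$U_\theta(s)=(1-A(s))F_\theta(Y(s)\mid\cdot)+A(s)F^-_\theta(Y(s)\mid\cdot),\qquad U(s)=U_{\theta_0}(s).$$
This is the randomized transform of [5]. It depends on $(Y,A)$ only at the sites $s+\mathcal M_0$, where $\mathcal M_0=\mathcal M\cup\{0\}$. Let
$$\mathcal G_s=\sigma\{Y(s'),A(s'):s'\ne s\}.$$

**Theorem 2.1.** *Under (1.1), $U(s)$ is Uniform$(0,1)$ and independent of $\mathcal G_s$. Consequently, the residuals in any conclique are i.i.d. Uniform$(0,1)$.*

## 3. Asymptotic distributional results

### 3.1. Asymptotic framework

From now on $Y$ is strictly stationary. The covariance formulas of KLN, which are written in terms of the single site $0$, presuppose this.

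As in their Condition (C.1), let $\mathcal C_1,\dots,\mathcal C_q$ be concliques partitioning $\mathbb Z^d$, each a union of cosets of a full-rank sublattice $\Lambda=\Delta\mathbb Z^d$. Let $J$ be a set of coset representatives, $J_j=J\cap\mathcal C_j$ and $\pi_j=|J_j|/|J|$.

The field is observed on $\mathcal S_n=\lambda_nR_0\cap\mathbb Z^d$, where $R_0$ is a bounded neighborhood of the origin and $\lambda_n\to\infty$. Write $N=|\mathcal S_n|$. Of the boundary condition in KLN we need only its consequence
$$|(\mathcal S_n+h)\setminus\mathcal S_n|=o(N)\quad\text{for every }h\in\mathbb Z^d.\tag{3.1}$$
Put $D_n=\{s:s+\mathcal M_0\subset\mathcal S_n\}$ and $\mathcal C_{jn}=\mathcal C_j\cap D_n$. By (3.1), $|\mathcal C_{jn}|/N\to\pi_j$. Define
$$e_s(u)=\mathbb I(U(s)\le u)-u,\qquad W_{jn}(u)=\frac{N^{1/2}}{|\mathcal C_{jn}|}\sum_{s\in\mathcal C_{jn}}e_s(u),\qquad u\in[0,1].$$
For an estimator $\hat\theta_n$, define $\hat W_{jn}$ in the same way from $\hat U(s)=U_{\hat\theta_n}(s)$, and let $Z_n=N^{1/2}(\hat\theta_n-\theta_0)$. The vectors $\mathbf W_n=(W_{jn})_j$ and $\hat{\mathbf W}_n=(\hat W_{jn})_j$ are viewed as bounded functions from $[0,1]$ to $\mathbb R^q$, with the supremum norm.

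Let $\alpha(m;b)$ be the supremum of $|P(E_1\cap E_2)-P(E_1)P(E_2)|$ over events determined by $Y$ on two sets of at most $b$ sites each, at $\ell^1$-distance at least $m$.

*Condition* (A.1): $\sum_{m\ge1}m^{d-1}\alpha(m;2|\mathcal M|+1)<\infty$.

### 3.2. Results for the simple testing problem

Let $\mathcal I$ be the $\sigma$-field of events of $(Y,A)$ that are invariant under shifts by $\Lambda$. With $\mathcal H=\mathcal M_0\cup(-\mathcal M_0)$, define
$$\Gamma_{jk}(u,v)=\frac{|J|}{|J_j||J_k|}\sum_{a\in J_j}\ \sum_{h\in\mathcal H:\,a+h\in\mathcal C_k}E\big[e_a(u)e_{a+h}(v)\mid\mathcal I\big].$$

**Theorem 3.1.** *With no mixing assumption, $\mathbf W_n\stackrel d\to\mathbf W$, where $\mathbf W$ has continuous paths vanishing at $0$ and $1$, and all finite real linear combinations satisfy*
$$E\exp\Big\{i\sum_l c_lW_{j_l}(u_l)\Big\}=E\exp\Big\{-\frac12\sum_{l,m}c_lc_m\Gamma_{j_lj_m}(u_l,u_m)\Big\}.\tag{3.2}$$
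*Thus $\mathbf W$ has mean zero and covariances $E\Gamma_{jk}(u,v)$. It is Gaussian if $Y$ is ergodic under $\Lambda$, or if (A.1) holds.*

These covariances are those in Theorem 4.2 of KLN, since $|J|=\det\Delta$. For $j=k$ only $h=0$ occurs, giving $\pi_j^{-1}(\min\{u,v\}-uv)$. For $j\ne k$ the summands have means $P(U(0)\le u,U(h)\le v)-uv$, with $h\in\pm\mathcal M$.

### 3.3. Results for the composite testing problem

Let $U^{(1)}_\theta(s)$ be the vector of partial derivatives of $U_\theta(s)$ in $\theta$, and put
$$X(s)=U^{(1)}_{\theta_0}(s),\qquad \omega_s(\gamma)=\sup_{\|\theta-\theta_0\|<\gamma}\|U_\theta^{(1)}(s)-X(s)\|.$$

*Condition* (A.2): On a ball around $\theta_0$, $U^{(1)}_\theta(0)$ exists and has norm at most a constant $c_0$. For each $\varepsilon>0$, $P(\omega_0(\gamma)>\varepsilon)=o(\gamma)$ as $\gamma\to0$.

*Condition* (A.3): $(U(0),X(0))$ has a density $f(u,x)$, vanishing for $u\notin(0,1)$, with respect to the product of Lebesgue measure and a $\sigma$-finite measure $\mu$. Moreover,
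$$\nu(\gamma)=\int\|x\|\sup_{|u-v|\le\gamma}|f(u,x)-f(v,x)|\,d\mu(x)\to0\quad\text{as }\gamma\to0.$$

*Condition* (A.4):

(i) $Z_n=N^{-1/2}\sum_{s\in\mathcal S_n}V(s)+o_p(1)$, where $V(s)$ is a fixed function of $(Y(s+h):h\in\mathcal M_0)$ with mean zero and finite variance.

(ii) $Z_n\stackrel d\to N_p(0,\Sigma)$.

Under (A.3), the function
$$g(u)=\int xf(u,x)\,d\mu(x)$$
is bounded and uniformly continuous on $\mathbb R$.

**Theorem 3.2.** *Suppose that (A.1)–(A.3) hold.*

*(a) If $Z_n=O_p(1)$, then for each $j$,*
$$\sup_{u\in[0,1]}\big|\hat W_{jn}(u)-W_{jn}(u)+Z_n'g(u)\big|\stackrel p\to0.$$

*(b) If (A.4) holds, then, with $\mathbf 1=(1,\dots,1)'$,*
$$\hat{\mathbf W}_n\stackrel d\to\mathbf W-\mathbf 1\cdot Z'g.$$
*Here $(\mathbf W,Z)$ is jointly Gaussian, $\mathbf W$ is as in Theorem 3.1, $Z\sim N_p(0,\Sigma)$, and*
$$EW_j(u)Z=\sum_{s\in\mathbb Z^d}E\big[V(s)\,\mathbb I(U(0)\le u)\big].\tag{3.3}$$

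Conditions (A.2) and (A.3) are weaker than their counterparts in KLN. Their (C.2) assumes a Lipschitz bound on $P(U_\theta(0)\le u)$, bounded $\theta$-derivatives of $F_\theta$ and $F_\theta^-$, and $E\omega_0(\gamma)=o(\gamma)$. This gives (A.2) by Markov's inequality. Their (C.3) is (A.3) together with a uniform integrability condition.

Their (C.4) assumes the expansion in (A.4)(i), with $V(s)$ a function of the neighbors of $s$, moments of order $2+\kappa$ and a nonsingular limiting variance. Stationarity of $V$ is implicit in their version of (3.3). It also requires
$$\sum_m m^{d-1}\alpha(m;1)^{\kappa/(2+\kappa)}<\infty,\qquad\sum_m m^{d(2r-1)}\alpha(m;2r-1)^{1/a}<\infty\tag{3.4}$$
for some $a>2$ and some integer $r>(p+1)/(1-a^{-1})$. When $r>|\mathcal M|$, this is much stronger than (A.1). In general, however, (3.4) implies neither (A.1) nor (A.4)(ii), and the conclusion can fail for either reason.

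One change repairs both defects. Define $\alpha^*(m)$ like $\alpha(m;b)$, but with at most $2|\mathcal M|+2$ sites in the first set and no restriction on the second. Put $\alpha^*$ in the first series of (3.4). The second series can then be dropped.

**Corollary 3.3.** *Assume (A.2), (A.3) and (A.4)(i). Suppose that $\mathrm{Var}(N^{-1/2}\sum_{\mathcal S_n}V(s))$ has a nonsingular limit $\Sigma$ and that, for some $\kappa>0$,*
$$E\|V(0)\|^{2+\kappa}<\infty,\qquad\sum_m m^{d-1}\alpha^*(m)^{\kappa/(2+\kappa)}<\infty.$$
*Then the conclusions of Theorem 3.2 hold.*

The four test statistics of KLN are continuous functionals of $\mathbf W_n$ or $\hat{\mathbf W}_n$, so their limits follow at once.

## 4. Examples concerning the conditions

Throughout this section $d=1$, $\mathcal M=\{\pm1,\dots,\pm\ell\}$, and the concliques are the residue classes modulo $\ell+1$. The proofs in Section 6 do not use these examples.

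**Example 4.1 (Ergodicity).** Take $\ell=1$. With probability $1/2$ let $Y$ consist of i.i.d. fair bits. Otherwise let it be a stationary Gaussian AR(1) sequence with nonzero coefficient. The neighbors reveal which case holds, so (1.1) is satisfied. The variable $\Gamma_{12}(\frac12,\frac12)$ is zero in the first case. It is nonzero in the second, where adjacent Gaussian residuals are correlated. By (3.2), $W_1(\frac12)+W_2(\frac12)$ is a mixture of centered normals with different variances, and hence is not normal.

The remaining examples share a construction, with $p=1$, $|\theta|<1/2$ and $\theta_0=0$. Let $w(s)$ be i.i.d. with mean $\bar w$ and a continuous density $k$ vanishing off $[\frac12,1]$. Let $\zeta$ be a stationary sequence independent of $w$. Given $(w,\zeta)$, let $B(s)$ be independent bits with $P(B(s)=0)=\frac12+\theta w(s)$. For a Borel injection $\iota$ into $(0,1)$, set
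$$Y(s)=B(s)+\iota\big(w(s),w(s+1),\zeta(s),\zeta(s+1)\big).$$
The values $Y(s\pm1)$ determine the fractional part of $Y(s)$. So (1.1) holds, with a two-point law that is affine in $\theta$, and KLN's (C.2) follows.

At $\theta_0$, $U(s)$ is independent of $w(s)$, and $X(s)=\tau(U(s))w(s)$ with $\tau(u)=2\min\{u,1-u\}$. Thus $f(u,x)=k(x/\tau(u))/\tau(u)$ for $0<u<1$. The function $xf(u,x)$ is bounded, vanishes for $x\notin(0,1]$, and is uniformly continuous in $u$ for each $x$. Dominated convergence gives (C.3), and $g(\frac12)=\bar w$. Also,
$$\bar W_n\equiv\frac1q\sum_jW_{jn}(\tfrac12)=N^{-1/2}\sum_{s\in\mathcal S_n}\big(\tfrac12-B(s)\big)+o_p(1)\stackrel d\to N(0,\tfrac14).$$
Let $\hat\theta_n$ be the average of $V(s)$ over $D_n$, with $V$ specified below, and put $V_0(s)=(\frac12-B(s-1))/\bar w$. Write $\tilde W_n=q^{-1}\sum_j\hat W_{jn}(\frac12)$.

**Example 4.2 (The sign).** Take $\ell=1$, $\zeta=0$ and $V=V_0$. The field is 1-dependent and all conditions of KLN hold. Since $\bar wZ_n=\bar W_n+o_p(1)$, Theorem 3.2(a) gives $\tilde W_n\stackrel p\to0$. The printed limit $\mathbf W+\mathbf 1\cdot Z'g$, with covariance (3.3), would give $N(0,1)$. The minus sign also agrees with the classical result for independent data [9].

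**Example 4.3 (Normality of the estimator).** Bradley and Pruss [4, Theorem 1.1] construct, for any $b$, a bounded, centered, stationary sequence $\zeta$ in which any $4b$ terms are independent, but for which $n^{-1/2}\sum_{s=1}^n\zeta(s)$ has no normal or degenerate limit along any subsequence. Use this $\zeta$ with $b\ge5$, $\ell=1$ and $V=V_0+\zeta$. Then $\alpha(m;b)=0$ for $m\ge2$, so (A.1) and all conditions of KLN hold, with $r=3$. Yet Theorem 3.2(a) gives
$$\tilde W_n=-\bar wN^{-1/2}\sum_{s\in\mathcal S_n}\zeta(s)+o_p(1),$$
which has no Gaussian limit.

**Example 4.4 (The size of the sets in (A.1)).** Fix $b\ge5$ and $L>4b$, and take $\ell=L+1$ and $V=V_0$. For independent fair bits $\chi$ and $\beta(s)$, let
$$\zeta(s)=\big(\beta(s),\ \chi+\beta(s+1)+\dots+\beta(s+L)\bmod2\big).$$
The neighbors of any site determine $\chi$. We may therefore change the model to $P(B(s)=0)=\frac12+\theta\chi w(s)$. Conditions (C.2) and (C.3) persist, with an atom at $0$ added to $\mu$.

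Any collection of fewer than $L$ terms of $\zeta$ is independent of $\chi$. To see this, choose a residue class modulo $L$ that avoids their indices. Flipping $\chi$ and every $\beta(s)$ in that class leaves those terms unchanged. Given $\chi$, the field is $(L+1)$-dependent. It follows that $\alpha(m;b)=0$ for $m>L+1$, so all conditions of KLN hold. Condition (A.4)(ii) holds as well.

Given $\chi=1$, we have $\tilde W_n\stackrel p\to0$ as in Example 4.2. Given $\chi=0$, we have $\tilde W_n=\bar W_n\stackrel d\to N(0,\frac14)$. The limit is again not Gaussian.

## 5. Conclusions

The independence of $U(s)$ from all other sites accounts for most of the theory. It gives the exact law within a conclique, the joint limit across concliques, and the small moments that control estimation. In Theorem 3.2, mixing enters only through a variance bound, at a rate that does not depend on $p$. Part (a) applies to every $N^{1/2}$-consistent estimator. For an asymptotically linear one, part (b) shows that its marginal normality already implies joint normality with the residual processes.

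## 6. Proofs

Write $\delta=N^{-1/2}$.

### 6.1. Proof of Theorem 2.1

Condition on $\mathcal G_s$. Then $Y(s)$ has the distribution function $F$ in (1.1), and $A(s)$ is uniform and independent of $Y(s)$. Fix $u\in(0,1)$ and let $y=\min\{x:F(x)\ge u\}$, so that $F^-(y)\le u\le F(y)$.

If $Y(s)<y$ then $U(s)<u$, and if $Y(s)>y$ then $U(s)\ge u$. The event $Y(s)=y$ has probability $F(y)-F^-(y)$, and on it $U(s)$ is uniform on $[F^-(y),F(y)]$. Hence
$$P(U(s)<u\mid\mathcal G_s)=F^-(y)+\big(u-F^-(y)\big)=u.$$
All other residuals in a conclique containing $s$ are $\mathcal G_s$-measurable. So each residual in the conclique is independent of the collection of the others. ∎

### 6.2. Proof of Theorem 3.2(a)

We record three standard facts. First, by Theorem 2.1 and Donsker's theorem, $W_{jn}$ converges to $\pi_j^{-1/2}$ times a Brownian bridge. In particular, for every $c>0$,
$$\sup_{|u-v|\le c\delta}|W_{jn}(u)-W_{jn}(v)|=o_p(1).\tag{6.1}$$

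Second, two functions of $(Y,A)$ that are bounded by $\rho$ and depend on sets of at most $b$ sites at distance $m\ge1$ have covariance at most $4\rho^2\alpha(m;b)$ in absolute value. This is the usual mixing inequality, applied after integrating out $A$. Suppose now that $|f_s|\le\rho$ and that $f_s$ depends on the sites $s+S$, for a fixed set $S$ with $|S|\le2|\mathcal M|+1$. Then under (A.1), for every finite set $D$,
$$\mathrm{Var}\Big(\sum_{s\in D}f_s\Big)\le\text{const}\cdot|D|\rho^2.\tag{6.2}$$

Third, the mean value theorem, applied one coordinate at a time, gives for small $\gamma$
$$|U_{\theta_0+h}(s)-U(s)-h'X(s)|\le\sqrt p\,\|h\|\,\omega_s(\gamma),\qquad\|h\|<\gamma.\tag{6.3}$$

Fix $j$ and write $C=\mathcal C_{jn}$. For $t\in\mathbb R^p$ and $u\in\mathbb R$, let
$$G_t(u)=\frac1{|C|}\sum_{s\in C}\mathbb I\big(U(s)+\delta t'X(s)\le u\big),\qquad\hat G(u)=\frac1{|C|}\sum_{s\in C}\mathbb I(\hat U(s)\le u).$$
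Thus $\hat W_{jn}-W_{jn}=\delta^{-1}(\hat G-G_0)$.

**Lemma 6.1.** *Under (A.1)–(A.3), for fixed $t$ and $\varepsilon>0$,*
$$\sup_{u\in\mathbb R}P\Big(\big|\delta^{-1}\{G_t(u)-G_0(u)\}+t'g(u)\big|>\varepsilon\Big)=O(N^{-1}).$$

*Proof.* Put
$$\xi_s=\mathbb I(U(s)+\delta t'X(s)\le u)-\mathbb I(U(s)\le u),\qquad m_s=E(\xi_s\mid\mathcal G_s),\qquad\eta_s=\xi_s-m_s.$$
The variable $\xi_s$ vanishes unless $|U(s)-u|\le c_0\|t\|\delta$. By Theorem 2.1, with $\rho=2c_0\|t\|\delta$,
$$|m_s|\le\rho,\qquad E(\eta_s^2\mid\mathcal G_s)\le\rho,\qquad|\eta_s|\le2.$$
By (1.1), $m_s$ depends only on the neighbors of $s$. So (6.2) gives
$$\mathrm{Var}\Big(\sum_{s\in C}m_s\Big)=O(N\rho^2)=O(1).$$
For distinct $s,s'\in C$, the variable $\eta_{s'}$ is $\mathcal G_s$-measurable. A product of four $\eta$'s therefore has mean zero if some site occurs in it exactly once, and
$$E\Big(\sum_{s\in C}\eta_s\Big)^4\le4N\rho+3N^2\rho^2=O(N).$$
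Markov's inequality, applied to these two moments, gives, uniformly in $u$,
$$P\Big(\delta^{-1}\big|G_t(u)-G_0(u)-E\xi_0\big|>\varepsilon/2\Big)=O(N^{-1}).$$

It remains to find the mean. By (A.3), $f(\cdot,x)$ is continuous for $\mu$-almost every $x\neq0$. Since $\|X(0)\|\le c_0$, it vanishes identically for almost every $x$ with $\|x\|>c_0$. Hence
$$E\xi_0=-\int\!\!\int_{u-\delta t'x}^{u}f(v,x)\,dv\,d\mu(x),\qquad|\delta^{-1}E\xi_0+t'g(u)|\le\|t\|\,\nu(c_0\|t\|\delta)\to0.\qquad∎$$

Now fix $K,\varepsilon>0$ and a finite $\varepsilon$-net $\mathcal T$ of the ball $\{\|t\|<K\}$. The grid $\mathcal U=\varepsilon\delta\mathbb Z\cap[-1,2]$ has $O(N^{1/2})$ points. By Lemma 6.1 and a union bound, with probability tending to one,
$$\big|\delta^{-1}\{G_t(v)-G_0(v)\}+t'g(v)\big|\le\varepsilon\qquad\text{for all }t\in\mathcal T,\ v\in\mathcal U.\tag{6.4}$$
Call a site $s$ *bad* if $\sqrt p\,K\omega_s(K\delta)>\varepsilon$. By (A.2), the expected proportion of bad sites in $C$ is $o(\delta)$. So the proportion is at most $\varepsilon\delta$ with probability tending to one.

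Suppose that both events occur and that $\|Z_n\|<K$. Choose $t\in\mathcal T$ with $\|Z_n-t\|\le\varepsilon$. By (6.3), every site that is not bad satisfies
$$|\hat U(s)-U(s)-\delta t'X(s)|\le(c_0+1)\varepsilon\delta.$$
Given $u\in[0,1]$ and $n$ large, choose $v_\pm\in\mathcal U$ with $(c_0+1)\varepsilon\delta\le\pm(v_\pm-u)\le(c_0+2)\varepsilon\delta$. Then
$$G_t(v_-)-\varepsilon\delta\le\hat G(u)\le G_t(v_+)+\varepsilon\delta.\tag{6.5}$$
For $v=v_\pm$, write
$$\frac{G_t(v)-G_0(u)}\delta+Z_n'g(u)=\Big[\frac{G_t(v)-G_0(v)}\delta+t'g(v)\Big]+\frac{G_0(v)-G_0(u)}\delta+\big[Z_n'g(u)-t'g(v)\big].$$
We bound the three terms in absolute value, uniformly in $u$. The first is at most $\varepsilon$, by (6.4). The second is at most $(c_0+2)\varepsilon+o_p(1)$, by (6.1), since moving $v$ to the nearest point of $[0,1]$ almost surely leaves $G_0(v)$ unchanged. The third is at most $\varepsilon\sup\|g\|+o(1)$, by uniform continuity of $g$. Hence (6.5) gives
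$$\sup_u|\hat W_{jn}(u)-W_{jn}(u)+Z_n'g(u)|\le(c_0+4+\sup\|g\|)\,\varepsilon+o_p(1)$$
outside an event of probability at most $P(\|Z_n\|\ge K)+o(1)$. Since $\varepsilon$ and $K$ are arbitrary, part (a) follows. ∎

**Remark 6.2.** It makes no difference if the supremum in (A.3) is read as ranging over $u,v\in(0,1)$ only. Indeed, $U_\theta(0)\ge0$, so (6.3) with $h=-\gamma X(0)/\|X(0)\|$ gives $\|X(0)\|\le U(0)/\gamma+\sqrt p\,\omega_0(2\gamma)$. Taking $\gamma=\rho/\varepsilon$ and using (A.2),
$$\int\|x\|f(0+,x)\,d\mu(x)=\lim_{\rho\to0}\rho^{-1}E\big[\|X(0)\|\,\mathbb I(U(0)\le\rho)\big]\le2\varepsilon.$$
So $f(0+,x)=0$ for almost every $x\ne0$, and likewise $f(1-,x)=0$. The two readings of $\nu$ therefore agree.

### 6.3. Proofs of Theorems 3.1 and 3.2(b)

Let $f_s$ be square integrable functions of finitely many sites, such that $f_{s+l}$ is the translate of $f_s$ by $l$ for $l\in\Lambda$. By (3.1) and the mean ergodic theorem,
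$$\frac1N\sum_{s\in D_n}f_s\to\bar f\equiv\frac1{|J|}\sum_{a\in J}E(f_a\mid\mathcal I)\qquad\text{in }L^2.\tag{6.6}$$
Deleting the finitely many terms that involve a given site $s$ does not change the limit. So $\bar f$ has a $\mathcal G_s$-measurable version for every $s$. If (A.1) holds and $f_a$ depends on at most $2|\mathcal M|+1$ sites, then $E(f_a\mid\mathcal I)$ is constant. This follows from (6.2) for bounded $f_a$, and by truncation in general.

Let $\varphi_1,\dots,\varphi_q$ be bounded measurable functions with $\int_0^1\varphi_j=0$, and now put $\xi_s=\varphi_j(U(s))$ for $s\in\mathcal C_j$. Take either $v_s=0$ or, under (A.1) and (A.4)(i), $v_s=t'V(s)$. Let $\Gamma$ and $\Psi$ be the limits (6.6) for
$$f_s=\sum_{h\in\mathcal H}\xi_s\xi_{s+h}\qquad\text{and}\qquad f_s=\sum_{h\in\mathcal H}\xi_sv_{s+h},$$
respectively. Each product depends on two overlapping translates of $\mathcal M_0$, hence on at most $2|\mathcal M|+1$ sites. Thus $\Gamma$ and $\Psi$ are constant under (A.1), and they are bounded for either choice of $v_s$.

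**Lemma 6.3.** *With $T_n=\delta\sum_{s\in D_n}\xi_s$ and $T_n^*=\delta\sum_{s\in\mathcal S_n}v_s$,*
$$E\exp\{i(T_n+T_n^*)\}-E\exp\{iT_n^*-\Gamma/2-\Psi\}\to0.$$

*Proof.* For $z\in[0,1]$ let
$$Q(z)=\exp\{i(zT_n+T_n^*)-(1-z^2)\Gamma/2-(1-z)\Psi\}.$$
These variables are uniformly bounded, and the claim is that $EQ(1)-EQ(0)\to0$.

Let $L_s$ be the sum of those terms of $zT_n+T_n^*$ whose indices lie in $s+\mathcal H$. Then $EL_s^2=O(N^{-1})$, and $Qe^{-iL_s}$ is $\mathcal G_s$-measurable. Theorem 2.1 gives $E(\xi_s\mid\mathcal G_s)=0$. Since $|e^{-ix}-1+ix|\le x^2/2$,
$$0=E[\xi_sQe^{-iL_s}]=E[\xi_sQ]-iE[\xi_sL_sQ]+O(N^{-1}),$$
uniformly in $s$ and $z$. Multiplying by $i\delta$ and summing over $D_n$ yields
$$\frac d{dz}EQ=E\big[Q\,(iT_n+z\Gamma+\Psi)\big]=E\Big[Q\Big(z\Gamma+\Psi-\delta\sum_{s\in D_n}\xi_sL_s\Big)\Big]+O(\delta).$$
For all but $o(N)$ sites, $L_s=\delta\sum_{h\in\mathcal H}(z\xi_{s+h}+v_{s+h})$. By (6.6), the derivative therefore tends to zero uniformly in $z$. ∎

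*Proof of Theorem 3.1.* Take
$$\varphi_j(x)=\pi_j^{-1}\sum_{l:\,j_l=j}c_l\{\mathbb I(x\le u_l)-u_l\}.$$
Then $\sum_lc_lW_{j_ln}(u_l)=T_n+o_p(1)$, and $\Gamma$ is the double sum in (3.2). Lemma 6.3 with $v_s=0$ and Lévy's continuity theorem give convergence of the finite-dimensional distributions to (3.2).

Each coordinate $W_{jn}$ converges to a multiple of a Brownian bridge. So $\mathbf W_n$ is asymptotically tight and converges weakly [14, Sections 1.4–1.5], and its limit has continuous paths vanishing at $0$ and $1$. Differentiating (3.2) gives the mean and covariance.

The limit is Gaussian when every such $\Gamma$ is constant. We have seen that this holds under (A.1). It also holds if $Y$ is ergodic under $\Lambda$, because adjoining the independent i.i.d. field $A$ preserves ergodicity. ∎

*Proof of Theorem 3.2(b).* Keep the same $\varphi_j$ and take $v_s=t'V(s)$. Now $\Gamma$ and $\Psi$ are constant, and by stationarity
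$$\Psi=\sum_lc_l\sum_{h\in\mathcal H}E\big[t'V(h)\,\mathbb I(U(0)\le u_l)\big].$$
For $h\notin\mathcal H$, $V(h)$ is centered and $\mathcal G_0$-measurable. By Theorem 2.1, the inner sum may thus be extended to all of $\mathbb Z^d$. Lemma 6.3 and (A.4) give
$$E\exp\Big\{i\sum_lc_lW_{j_ln}(u_l)+it'Z_n\Big\}\to\exp\{-\Gamma/2-\Psi-t'\Sigma t/2\}.$$
Together with tightness, this shows that $(\mathbf W_n,Z_n)$ converges to the stated Gaussian pair. Part (a) and Slutsky's lemma complete the proof. ∎

### 6.4. Proof of Corollary 3.3

Condition (A.1) holds because $\alpha(m;2|\mathcal M|+1)\le\alpha^*(m)\le1$. Only the marginal normality (A.4)(ii) remains, and for this we use Bolthausen's theorem [3], which reads as follows.

Let $v$ be a centered stationary field with $E|v_0|^{2+\kappa}<\infty$, and let $\alpha_{k,l}(m)$ be its mixing coefficients for sets of at most $k$ and $l$ sites. Suppose that
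$$\sum_m m^{d-1}\alpha_{k,l}(m)<\infty\ \ (k+l\le4),\qquad\alpha_{1,\infty}(m)=o(m^{-d}),\qquad\sum_m m^{d-1}\alpha_{1,1}(m)^{\kappa/(2+\kappa)}<\infty.$$
Then $\sigma^2=\sum_sEv_0v_s$ converges absolutely. If $\sigma^2>0$, then $|S|^{-1/2}\sum_{s\in S}v_s\stackrel d\to N(0,\sigma^2)$ along finite sets $S$ increasing to $\mathbb Z^d$ whose boundaries have $o(|S|)$ sites.

For $v_s=t'V(s)$ with $t\ne0$, we have $\alpha_{k,l}(m)\le\alpha^*(m-m_0)$ whenever $\min\{k,l\}\le2$ and $m>m_0$, where $m_0$ depends only on $\mathcal M$. Since $\alpha^*$ is nonincreasing, the assumed summability also gives $\alpha^*(m)=o(m^{-d})$. By (3.1), $\sigma^2=t'\Sigma t>0$. Finally, every subsequence of $\{\mathcal S_n\}$ has a further subsequence that increases to $\mathbb Z^d$. Bolthausen's theorem and the Cramér–Wold device now give (A.4)(ii). ∎
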